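# Round-off and Reversibility on Invariant Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reversibility Error Method (REM) iterates a map $n$ times forward and $n$ times backward in finite precision and measures the distance from the initial point. Its existing theory replaces round-off by independent noise. We prove that on the invariant tori of nonlinear symplectic maps this replacement is asymptotically exact, although the errors of the two trips are not independent. We consider deterministic rounding to nearest, in fixed or floating point, under an explicit non-resonance condition. In the limit of high precision the reversibility error becomes a Markov chain. For large $n$ this chain is Gaussian, with twice the covariance of the forward error carried back to the initial point. The power laws $n^{3/2}$ and $n^{1/2}$ follow, with exact constants. The hypotheses are verified for anharmonic oscillators and for a symplectic integrator of the restricted three body problem.

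## 1. Introduction

The global error of a computed orbit can be measured in two ways. The Forward Error Method (FEM) compares it with the exact orbit. The Reversibility Error Method (REM) runs the computation back to the start and needs no exact orbit, which makes it a convenient dynamical indicator [2, 4].

Panichi, Ciotti and Turchetti [1] compared the two errors for *linear* symplectic maps with *random* perturbations, to first order in the amplitude. On regular orbits they obtained $d_n^{(R)}\sim\sqrt2\,d_n$, with growth $n^{3/2}$ for anisochronous systems and $n^{1/2}$ for isochronous ones. The exponent $3/2$ goes back to Brouwer's random model of round-off [6]. The analysis was later extended to noisy flows [3], to integrable maps [4] and to the covariance matrices of general nonlinear systems [5]. In all these works the perturbation is independent noise. That actual round-off obeys the same laws, when the map is computationally complex enough, is a numerical observation [1, 2, 5].

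Rigorous results on deterministic round-off concern a single trip. Extending work of Voevodin, Vladimirov [7] proved that the rounding errors of a non-resonant linear map are independent and uniform over the lattice. For matrices similar to orthogonal ones he deduced a central limit theorem for the forward error. Independence for nonlinear maps is treated in [8], and for generic sequences of linear maps in [10]. The preimages under a rounded map form a set-valued Markov chain [9]. These results do not give the law of the round trip. The return starts where the outward trip ended, and its errors may cancel the earlier ones. For some maps they cancel completely.

In this paper we determine the law of the round trip on invariant tori. The map is nonlinear and need not be integrable, and the only randomness is in the initial point. As in [1], the amplitude $\epsilon$ tends to zero first, and then $n\to\infty$. To our knowledge the result is new even for rounded planar rotations.

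The return trip turns out to be Ulam's cell-averaging chain [11] for the tangent map, started from one cell. We study it with Nash's $L^2$ method [12], using Fourier estimates along the shear as in kinetic theory [13] and a time reversal in the spirit of [14]. Non-resonance gives independence only over a fixed number of steps. The main difficulty is to pass from there to all $n$ without any bound on small divisors.

Section 2 describes the maps and the arithmetic. Section 3 derives the limit errors and states the theorem, which is proved in Section 4. Section 5 deals with the Fidelity and Section 6 contains the conclusions. The appendices verify the hypotheses.

## 2. Symplectic maps with round-off

Let $M$ be a $C^1$ diffeomorphism between open subsets of $\mathbb R^d$, $d\ge2$, with $|\det DM|=1$. We only consider points whose orbit is defined for all times, and we write $L_k(x)=DM^k(x)$.

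**Arithmetic.** Let $\epsilon$ be a negative power of $2$. Near a point $x$ the machine vectors form the lattice $\epsilon\Delta(x)\mathbb Z^d$. In fixed point $\Delta=\mathrm{Id}$. In floating point, with unbounded exponent range,
$$\Delta(x)=\mathrm{diag}\big(2^{\lfloor\log_2|x_i|\rfloor}\big).$$
In the latter case we exclude the *edge points*, which have a coordinate equal to $0$ or to $\pm$ a power of $2$. They form a closed null set. With $\mathrm{fl}$ denoting rounding to nearest, we set
$$M_\epsilon=\mathrm{fl}\circ M,\qquad M_\epsilon^{-1}=\mathrm{fl}\circ M^{-1}.$$
Thus each step is rounded once, and $M_\epsilon^{-1}$ is not the inverse of $M_\epsilon$. Starting from $\hat x=\mathrm{fl}(x)$, the scaled errors are
$$F_n^\epsilon=\frac{M_\epsilon^n\hat x-M^n\hat x}{\epsilon},\qquad R_n^\epsilon=\frac{M_\epsilon^{-n}M_\epsilon^n\hat x-\hat x}{\epsilon}.$$

**Computational complexity.** A point $x$ is *non-resonant* if its orbit contains no edge point and
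$$\sum_{k=0}^n m_kL_k(x)\ne0 \tag{1}$$
for all $n$ and all rational row vectors $m_k$, not all zero. This is the type of condition used in [7, 8]. Our hypotheses are:

- **(NR)** Almost every point is non-resonant.
- **(TR)** At almost every point, each row of $DM$ has at least two nonzero entries.

The first cannot be dropped. In fixed point, the map $p'=p+g(q)$, $q'=q+p'$ has $R_n^\epsilon=0$ for all $n$, barring ties. It is an exactly reversible lattice map [16].

**Regular tori.** A *regular torus* is a compact invariant set $\mathcal T$ on which $M$ is minimal and has a unique invariant probability $\nu$, and on which
$$L_k(x)=B(M^kx)\,(\mathrm{Id}+kN)\,B(x)^{-1},\qquad N^2=0. \tag{2}$$
Here $B:\mathcal T\to GL(d)$ is continuous and $N$ is constant. The torus is *isochronous* if $N=0$ and *anisochronous* otherwise.

The non-resonant tori of an integrable map are regular, with $B$ the derivative of the action-angle change of variables. So are the Lagrangian Diophantine (KAM) tori of a smooth symplectic map. On them $DM$ is conjugate to a matrix $\left(\begin{smallmatrix}\mathrm{Id}&S(\theta)\\0&\mathrm{Id}\end{smallmatrix}\right)$ [15], and solving a cohomological equation replaces $S$ by its mean.

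We call $\mathcal T$ *admissible* if $\nu$-almost all its points are non-resonant and one of these satisfies the row condition in (TR). Under (NR) and (TR), almost every point that lies on a regular torus is non-resonant and lies on an admissible one (Appendix B).

**The three body integrator.** In the rotating frame, let $f(q)$ be the gravitational force of the two primaries. The second order symplectic scheme of [1, Appendix B] is
$$q'=U\big(q+\tau p+\tfrac{\tau^2}{2}f(q)\big),\qquad p'=U\big(p+\tfrac\tau2f(q)\big)+\tfrac\tau2f(q'), \tag{3}$$
where $\tau=2\pi/n_s$ and $U$ is the rotation of the frame over one step. Appendix A proves (NR) and (TR) for this map, for every integer $n_s\ge5$ and every mass ratio. It does the same for anharmonic oscillators in Cartesian coordinates.

## 3. Asymptotics of Forward and Reversibility Errors

### 3.1 The limit of high precision

Let $Q=[-\frac12,\frac12)^d$, let $[\,\cdot\,]$ denote the nearest integer vector, and put
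$$A_k=L_k(x)^{-1}\Delta(M^kx).$$
Given independent vectors $\xi_k$ uniform on $Q$, we define
$$F_n=L_n\sum_{k=1}^nA_k\xi_k, \tag{4}$$
$$z_n=0,\qquad z_{k-1}=A_{k-1}\big[A_{k-1}^{-1}(z_k+A_k\xi_k)\big],\qquad R_n=z_0. \tag{5}$$

**Proposition 1.** *Let $x$ be random, with a density, and almost surely non-resonant. For fixed $n$ and $\epsilon\to0$, the triple $(x,F_n^\epsilon,R_n^\epsilon)$ converges in law to $(x,F_n,R_n)$, where the $\xi_k$ are independent of $x$.*

The forward part is essentially known [7, 8]. We include it because the return trip uses it.

*Proof.* We may restrict $x$ to a small ball on which $\Delta_k=\Delta(M^kx)$ is constant for $0\le k\le n$. Consider the phases $\varphi_k=\Delta_k^{-1}M^k(\hat x)/\epsilon \bmod \mathbb Z^d$.

For integer rows $m_1,\dots,m_n$, not all zero, let $\Phi=\sum m_k\Delta_k^{-1}M^k$ and $\chi_\epsilon(x)=e^{2\pi i\Phi(\hat x)/\epsilon}$. Translating $x$ by the $r$-th column of $\epsilon\Delta_0$ multiplies $\chi_\epsilon$ by $\gamma_r(x)+o(1)$, where $\gamma_r=\exp(2\pi i\,(D\Phi\,\Delta_0)_r)$. Hence $\int\psi\,(\gamma_r-1)\chi_\epsilon\to0$ for every continuous $\psi$ of compact support.

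By (1), at a non-resonant point some $\gamma_r\neq1$. The sums $\sum_r\psi_r(\gamma_r-1)$ are dense in $L^1$ of the open set where this happens, so $\chi_\epsilon$ tends weakly to zero there. The phases therefore become uniform, mutually independent and independent of $x$.

Write $x_k=M_\epsilon^k\hat x=M(x_{k-1})+\epsilon\Delta_k\xi_k^\epsilon$. Then
$$F_k^\epsilon=DM\,F_{k-1}^\epsilon+\Delta_k\xi_k^\epsilon+o(1),$$
and $\xi_k^\epsilon=[s]-s$ with $s=\varphi_k+\Delta_k^{-1}DM\,F_{k-1}^\epsilon+o(1)$. In the limit $\xi_k$ is uniform given $x$ and the earlier phases. This gives (4).

On the return trip write $y_k=x_k+\epsilon\Delta_ku_k$, with $u_k\in\mathbb Z^d$ and $u_n=0$. Since $y_k=M(x_{k-1})+\epsilon\Delta_k(u_k+\xi_k^\epsilon)$, we get
$$u_{k-1}=\big[A_{k-1}^{-1}A_k(u_k+\xi_k^\epsilon)+o(1)\big].$$
Ties have probability zero in the limit, so $z_k=A_ku_k$ obeys (5). ∎

The return errors are thus functions of the outward ones. For example, in fixed point $R_1=0$ with probability $\mathrm{vol}(Q\cap DM(x)Q)>0$, whereas with independent noise this probability is zero.

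### 3.2 Asymptotic equivalence

From now on $x$ is fixed. The covariance of $L_n^{-1}F_n$ is
$$\Sigma_n=\frac1{12}\sum_{k=1}^nA_kA_k^T .$$

**Theorem.** *Let $x$ be a non-resonant point of an admissible regular torus. As $n\to\infty$, both*
$$\Sigma_n^{-1/2}L_n^{-1}F_n\qquad\text{and}\qquad(2\Sigma_n)^{-1/2}R_n$$
*converge in law to a standard Gaussian vector. For large $n$ both have tails bounded by $Ce^{-cr^2}$, so all their moments converge. Under (NR) and (TR) this holds for almost every point lying on a regular torus.*

To obtain the power laws, let $K=\int B^{-1}\Delta^2B^{-T}d\nu$, a positive definite matrix. Define
$$\sigma^2(x)=\begin{cases}\mathrm{Tr}\,\big(B(x)NKN^TB(x)^T\big)&N\ne0,\\ \mathrm{Tr}\,\big(B(x)KB(x)^T\big)&N=0.\end{cases}$$
The integrand of $K$ is bounded, and continuous outside a closed $\nu$-null set. Its time averages therefore converge to $K$. We insert (2) in $\Sigma_n$ and in $L_n\Sigma_nL_n^T$ and sum by parts. For $d_n=\epsilon\langle|F_n|^2\rangle^{1/2}$ and $d_n^{(R)}=\epsilon\langle|R_n|^2\rangle^{1/2}$ the theorem then gives:

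| | $d_n$ | $d_n^{(R)}$ |
|---|---|---|
| anisochronous | $\sim\epsilon\,\sigma(M^nx)\,n^{3/2}/6$ | $\sim\sqrt2\,\epsilon\,\sigma(x)\,n^{3/2}/6$ |
| isochronous | $\sim\epsilon\,\sigma(M^nx)\,(n/12)^{1/2}$ | $\sim\sqrt2\,\epsilon\,\sigma(x)\,(n/12)^{1/2}$ |

In both cases
$$d_n^{(R)}\sim\sqrt2\;\frac{\sigma(x)}{\sigma(M^nx)}\;d_n .$$
This is the nonlinear form, for deterministic round-off, of the relation found in [1].

## 4. Analysis of the global error growth

Constants $c,C$ depend only on the torus, unless a subscript indicates otherwise. Norms are in $L^2(\mathbb R^d)$, and $\hat h(\kappa)=\int h(y)e^{-2\pi i\kappa y}dy$ with $\kappa$ a row vector. The *spectrum* of $h$ is the support of $\hat h$.

### 4.1 The return trip as a product of projections

We count the steps of the return trip by $j=n-k$ and set
$$T_j=L_{n-j}^{-1},\qquad H_j=A_{n-j},\qquad Z_j=z_{n-j}.$$
The *cells of generation $j$* are the sets $H_j(u+Q)$, $u\in\mathbb Z^d$. Relabel the $\xi$'s, adding an independent one at the last step, and put $Y_j=Z_j+H_j\xi_j$.

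By (5), $Z_j$ is the centre of the cell of generation $j$ containing $Y_{j-1}$, and $Y_j$ is uniform in that cell. We write $Z_j=Y_{j-1}+H_j\eta_j$. Let $\Pi_j$ be the orthogonal projection that averages over the cells of generation $j$. The density $\rho_j$ of $Y_j$ satisfies
$$\rho_j=\Pi_j\rho_{j-1},\qquad g_j:=\rho_{j-1}-\rho_j,\qquad\|g_j\|^2=\|\rho_{j-1}\|^2-\|\rho_j\|^2 .$$

For an interval $I$ of integers let
$$\Gamma_I=\sum_{j\in I}T_jT_j^T,\qquad S_I(\kappa)=\kappa\Gamma_I\kappa^T,\qquad w_j(\kappa)=\min(1,|\kappa T_j|^2).$$
By (2), $|\kappa T_j|$ is comparable to the norm of an affine function of $j$. Hence, for $I\subset I'$,
$$c\,(|I|/|I'|)^3\,\Gamma_{I'}\le\Gamma_I\le C\,(|I|/|I'|)\,\Gamma_{I'}, \tag{6}$$
where the left inequality requires $|I|\ge2$. Also $|\kappa T_{j-1}|\asymp|\kappa T_j|$ and $|\kappa H_j|\le C|\kappa T_j|$. We abbreviate $\Gamma_t=\Gamma_{(0,t]}$ and $V_t=(\det\Gamma_t)^{1/2}$.

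Choose a non-resonant point of $\mathcal T$ that satisfies the row condition. It has a compact neighbourhood $O$ in $\mathcal T$ on which that condition holds and on which $\Delta$ and $\Delta\circ M$ are constant. Call the step $j$ *good* if $M^{n-j}x\in O$. By minimality there is $b\ge2$ such that any $b$ consecutive steps include a good one.

It follows that $c\Gamma_n\le\Sigma_n\le C\Gamma_n$ for $n\ge b$. By (6), $\|\Sigma_n^{-1/2}A_k\|\le Cn^{-1/2}$ for $0\le k\le n$. The assertions about $F_n$ now follow from Lindeberg's theorem and Hoeffding's inequality. The rest of this section concerns $R_n=Z_n$.

### 4.2 Dissipation

Put $E_j(h)=\int w_j|\hat h|^2$. Writing the variance on each cell as a double integral gives
$$\|(1-\Pi_j)h\|^2\le\tfrac12\int_{[-1,1]^d}\|h(\cdot+H_jv)-h\|^2dv\le CE_j(h). \tag{7}$$
Define
$$e_j(\kappa)=|\hat g_j(\kappa)|^2/w_j(\kappa)+w_j(\kappa)|\hat\rho_j(\kappa)|^2 .$$

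**Lemma 1.** *For $b\le s<t\le n$,*
$$\sum_{s<j\le t}\int e_j\le C\big(\|\rho_{s-b}\|^2-\|\rho_t\|^2\big). \tag{8}$$
*For $m\le t$, let $J=J(t,m,\kappa)$ be the shortest interval $(t-l,t]$, $l\le m$, with $\sum_Jw_j(\kappa)\ge1$. If there is none, let $J=(t-m,t]$. Then*
$$\min\big(1,S_{(t-m,t]}(\kappa)\big)\,|\hat\rho_t(\kappa)|^2\le10\sum_{j\in J}e_j(\kappa). \tag{9}$$

*Proof.* Since $\langle g_j,h\rangle=\langle g_j,(1-\Pi_j)h\rangle$, duality and (7) give $\int|\hat g_j|^2/w_j\le C\|g_j\|^2$.

Next let $j$ be good, and use coordinates in which the cells of generation $j$ are unit cubes. The faces of generation $j-1$ are normal to the rows of
$$H_{j-1}^{-1}H_j=\Delta(Mz)^{-1}DM(z)\Delta(z),\qquad z=M^{n-j}x.$$
By the row condition, no such face is parallel to a face of the cubes. Each therefore has an interior point lying inside a cube. By compactness of the matrices and of the positions modulo $\mathbb Z^d$, a ball of fixed radius about such a point lies in that cube and in the two cells adjacent to the face.

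On this ball $\rho_j$ is constant, while $\rho_{j-1}$ takes one value on each half. The balls have bounded overlap. So $\|g_j\|^2$ is at least $c$ times the sum of the squared jumps of $\rho_{j-1}$ across faces. That sum is at least
$$c\int_Q\|\rho_{j-1}(\cdot+H_{j-1}v)-\rho_{j-1}\|^2dv\ge cE_j(\rho_{j-1}).$$

For any $j\ge b$, let $i\le j$ be the last good step. Then $\rho_j=\rho_{i-1}-\sum_{l=i}^jg_l$ and $w_j\le Cw_i$. Thus $E_j(\rho_j)\le C\sum_{j-b<l\le j}\|g_l\|^2$, and (8) follows.

For (9), put $W=\sum_Jw_j$, so that $\min(1,S_{(t-m,t]})\le W\le2$. By the Cauchy–Schwarz inequality, $|\hat\rho_t-\hat\rho_j|^2\le2\sum_Je_i$ for $j\in J$. Hence $|\hat\rho_t|^2\le2|\hat\rho_j|^2+4\sum_Je_i$. Multiply by $w_j$ and sum over $J$. ∎

**Lemma 2.** *For $b\le t\le n$ we have $\|\rho_t\|^2\le C/V_t$.*

*Proof.* At a good step the cells have volume at least $c$. So $\|\rho_t\|^2\le C$ for $t\ge b$, which settles bounded $t$.

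For large $t$, take $I=(t-\lfloor\delta t\rfloor,t]$ and $t'=t-\lfloor\delta t\rfloor-b$. On $\{S_I<1\}$ we use $|\hat\rho_t|\le1$; by (6) this ellipsoid has volume at most $C_\delta/V_t$. Outside it we use (9) and (8). This gives
$$\|\rho_t\|^2\le C_\delta/V_t+C\big(\|\rho_{t'}\|^2-\|\rho_t\|^2\big).$$
Therefore $\|\rho_t\|^2\le\theta\|\rho_{t'}\|^2+C_\delta/V_t$, with $\theta<1$ independent of $\delta$. By (6), $V_t/V_{t'}\le(1-C\delta)^{-d/2}$. Choose $\delta$ so that $\theta(1-C\delta)^{-d/2}<1$ and use induction on $t$. ∎

### 4.3 Gaussian tails

Let $|y|_t=|\Gamma_t^{-1/2}y|$.

**Lemma 3.** *For $1\le t\le n$ we have $\mathbb P(|Z_t|_t>r)\le Ce^{-cr^2}$.*

*Proof.* By (6) we can fix an integer $\lambda$ such that $s=\lfloor t/\lambda\rfloor$ satisfies $|y|_t\le|y|_s/6$. For $t<\lambda b$ the variable $|Z_t|_t$ is bounded. Otherwise write $Z_t-Z_s=X+X'$, with
$$X=\sum_{s<j\le t}H_{j-1}\xi_{j-1},\qquad X'=\sum_{s<j\le t}H_j\eta_j .$$
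Hoeffding's inequality gives $\mathbb P(|X|_t>r)\le Ce^{-cr^2}$.

Let $\mu$ be the infinite measure obtained by running the chain with $Y_s$ distributed according to Lebesgue measure. The true law has density $\rho_s(Y_s)$ with respect to $\mu$. By induction on $j$, under $\mu$ each $Y_j$ is Lebesgue distributed, and $\eta_{s+1},\dots,\eta_j$ are uniform and independent of each other and of $Y_j$.

For $r\ge1$ let $\mathcal A_r=\{|Z_t|_t\le4r,\ |X'|_t>r\}$. Cells of generation $t$ have bounded $|\cdot|_t$-diameter, so Hoeffding's inequality under $\mu$ gives $\mu(\mathcal A_r)\le Cr^dV_te^{-cr^2}$. By Lemma 2 and (6),
$$\mathbb P(\mathcal A_r)\le\|\rho_s\|\,\mu(\mathcal A_r)^{1/2}\le Ce^{-cr^2}.$$

Suppose $|Z_s|_t\le r$ and $3r_i<|Z_t|_t\le4r_i$, where $r_i=(4/3)^ir$ and $i\ge0$. Then either $|X|_t>r_i$ or $\mathcal A_{r_i}$ occurs. Summing over $i$,
$$\mathbb P(|Z_t|_t>3r)\le\mathbb P(|Z_s|_s>6r)+Ce^{-cr^2}.$$
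Iterate down to $t<\lambda b$. The threshold doubles at each iteration, so the error terms are summable. ∎

### 4.4 A block of fixed length

For $I=(t,t+m]$ let $P_I=\Pi_{t+m}\cdots\Pi_{t+1}$. Let $G_I$ be convolution with the centred Gaussian of covariance $\frac16\sum_IH_jH_j^T$. Its Fourier multiplier is $\exp(-\frac{\pi^2}{3}\sum_I|\kappa H_j|^2)$. For real functions $h,f$ set
$$\mathcal B_I(h,f)=\langle(P_I-G_I)h,f\rangle,\qquad\|h\|_I^2=\int\min(1,S_I)|\hat h|^2 .$$

**Lemma 4.**

(a) *If $f$ has spectrum in $\{S_I\le1\}$, then $|\mathcal B_I(h,f)|\le C\|h\|_I\|f\|_I$ for all $h$, with $C$ independent of $m$.*

(b) *Given $m\ge2$ and $\beta>0$, there are $\delta\in(0,1)$ and a closed set $\mathcal E\subset\mathcal T$ with $\nu(\mathcal E)<\beta$, such that*
$$|\mathcal B_I(h,f)|\le\beta\|h\|_I\|f\|_I$$
*whenever $M^{n-t}x\notin\mathcal E$ and both $h$ and $f$ have spectrum in $\{S_I\le\delta\}$.*

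*Proof of (a).* Let $h_t=h$, $h_j=\Pi_jh_{j-1}$, and
$$\mathcal D(h)=\sum_I\|h_{j-1}-h_j\|^2=\|h\|^2-\|P_Ih\|^2 .$$
By (7),
$$|\langle h-P_Ih,f\rangle|=\Big|\sum_I\langle h_{j-1}-h_j,(1-\Pi_j)f\rangle\Big|\le C\,\mathcal D(h)^{1/2}\|f\|_I .$$
If $h$ has spectrum in $\{S_I\le1\}$, take $f=h$ and use $\mathcal D(h)\le2\langle h-P_Ih,h\rangle$. This yields $\mathcal D(h)\le C\|h\|_I^2$. If the spectrum lies in $\{S_I\ge1\}$, then $\mathcal D(h)\le\|h\|^2=\|h\|_I^2$. Since $\mathcal D^{1/2}$ is a seminorm, the bound extends to every $h$. Finally, the multiplier of $1-G_I$ is at most $C\min(1,S_I)$.

*Proof of (b).* Put $z=M^{n-t}x$ and make the volume-preserving change of variables $y\mapsto T_t^{-1}y$. Then
$$H_{t+l}=L_{-l}(z)^{-1}\Delta(M^{-l}z)$$
depends only on $z$. With constants depending on $m$, we have $S_I\asymp|\kappa|^2$, $\|h\|_I\asymp\|\nabla h\|$ and $\|\nabla^2h\|\le C_m\sqrt\delta\,\|\nabla h\|$. The same holds for $f$.

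Start the chain at $Y_t=y$ and integrate in $y$. Then $Y_{j-1}$ and $Y_j$ are exchangeable given $Z_j$. We may therefore subtract $h(Z_j)$ in each term of the telescoping sum:
$$\langle h-P_Ih,f\rangle=\sum_{j\in I}\int\mathbb E_y\big[(h(y)-h(Z_j))(f(Y_{j-1})-f(Y_j))\big]dy .$$
All displacements are bounded by $C_m$. For functions with spectrum in a fixed ball, the supremum over balls of fixed radius is bounded in $L^2$ by the $L^2$ norm, by local Sobolev embedding. Taylor's formula thus gives
$$\langle h-P_Ih,f\rangle=\int\nabla h\cdot a(y)\nabla f\,dy+O_m\big(\sqrt\delta\,\|\nabla h\|\|\nabla f\|\big), \tag{10}$$
$$a(y)=\sum_{j\in I}\mathbb E_y\,(y-Z_j)(Y_{j-1}-Y_j)^T .$$

The bounded matrix $a(y)$ depends on $y$ only through the phases $\varphi_j=H_j^{-1}y\bmod\mathbb Z^d$, $j\in I$. If these phases are independent and uniform, then so are all the $\eta_j$ and $\xi_j$, as in Proposition 1. We have
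$$Y_{j-1}-Y_j=-H_j(\eta_j+\xi_j),\qquad y-Z_j=-H_j\eta_j-\sum_{t<i<j}H_i(\eta_i+\xi_i).$$
Hence the mean of $a$ over the torus of phases is $\bar a=\frac1{12}\sum_IH_jH_j^T$.

Let $\alpha_\Lambda(z,\varphi)$ be the average of $a$ over a cube of integer side $\Lambda$ whose corner has phases $\varphi$. Ties occur only for a null set of $(y,\xi)$. By dominated convergence, $\alpha_\Lambda$ is continuous in $(z,\varphi)$ wherever $M^{-1}z,\dots,M^{-m}z$ are not edge points.

For $\nu$-almost every $z$ the point $M^{-m}z$ is non-resonant. By (1), the translations $(H_j^{-1}v)_{j\in I}$, $v\in\mathbb Z^d$, are then dense in the torus of phases. Weyl's theorem, applied to the continuous function $\alpha_1(z,\cdot)$, shows that $\alpha_\Lambda(z,\cdot)\to\bar a$ uniformly as $\Lambda\to\infty$.

Given $\beta'>0$, we can therefore choose $\Lambda$ and an open set of $\nu$-measure greater than $1-\beta$ on which $\sup_\varphi|\alpha_\Lambda-\bar a|<\beta'$. Let $\mathcal E$ be its complement. Divide $\mathbb R^d$ into cubes of side $\Lambda$ and apply the $L^1$ Poincaré inequality to $\nabla h\otimes\nabla f$ on each. For $z\notin\mathcal E$ this gives
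$$\Big|\int\nabla h\cdot(a-\bar a)\nabla f\Big|\le C_m(\beta'+\Lambda\sqrt\delta)\,\|\nabla h\|\|\nabla f\| .$$
On the other hand, expanding the multiplier gives
$$\langle h-G_Ih,f\rangle=\int\nabla h\cdot\bar a\nabla f+O_m\big(\delta\|\nabla h\|\|\nabla f\|\big).$$
Compare with (10), choosing first $\beta'$ and then $\delta$ small. ∎

### 4.5 Choice of the block length

Lemma 4(b) gives no control on $\delta$, and $\rho_t$ is not smooth. We show that, among many widely separated block lengths, there is one for which the rough part of $\rho_t$ contributes little.

Fix a real function $\Psi$ with $\hat\Psi\in C_c^\infty$. Put
$$f_n(y)=\Psi(\Gamma_n^{-1/2}y),\qquad f_t=G_{(t,n]}f_n,\qquad\phi_t=\langle\rho_t,f_t\rangle .$$
Fix $\gamma\in(0,1)$ and let $s=\lfloor\gamma n\rfloor$. Until (14), constants may also depend on $\Psi$ and $\gamma$.

For $I=(t,t+m]\subset(0,n]$, inequality (6) shows that $f_{t+m}$ has spectrum in $\{S_I\le Cm/n\}$. Moreover,
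$$\|f_{t+m}\|_I^2\le CmV_n/n,\qquad\phi_{t+m}-\phi_t=\mathcal B_I(\rho_t,f_{t+m}). \tag{11}$$
With $m=1$, Lemmas 2 and 4(a) give $|\phi_{t+1}-\phi_t|\le Cn^{-1/2}$ for $t\ge s$. Hence, for each fixed $m$,
$$\phi_n-\phi_s=\frac1m\sum_{t=s}^{n-m}\mathcal B_{(t,t+m]}(\rho_t,f_{t+m})+o(1). \tag{12}$$
For $m\ge2$ we have $S_{(t,t+m]}\asymp S_{(t-m,t]}$ by (6). So (9), (8) and Lemma 2 give, for large $n$,
$$\sum_{s/2<j\le n}\int e_j\le\frac C{V_n},\qquad\frac1m\sum_{t=s}^{n-m}\|\rho_t\|_{(t,t+m]}^2\le\frac C{V_n}. \tag{13}$$

Fix $\beta\in(0,1)$ and an integer $\ell$. Starting from $m_1=2$, choose $m_1<\dots<m_\ell$ with
$$m_{i+1}\ge C_*m_i/\delta_i .$$
Here $\delta_i$ and $\mathcal E_i$ are given by Lemma 4(b) for $m_i$ and $\beta$, and $C_*\ge3$ is specified below. Let $\rho_t^{(i)}$ be the part of $\rho_t$ with frequencies in $\{S_{(t,t+m_i]}>\delta_i\}$. We claim that, for large $n$,
$$\sum_{i=1}^\ell\frac1{m_i}\sum_{t=s}^{n-m_i}\|\rho_t^{(i)}\|_{(t,t+m_i]}^2\le\frac C{V_n}, \tag{14}$$
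with $C$ independent of $\ell$ and $\beta$.

To prove it, apply (9) to each term and count how often a given $e_j(\kappa)$ appears. Let $l\ge0$ be the largest integer with $\sum_{j<k\le j+l}w_k(\kappa)<1$.

- If $j\in J(t,m_i,\kappa)$, then $0\le t-j\le\min(l,m_i-1)$. At most $\min(l+1,m_i)$ values of $t$ are possible.
- If moreover $l\ge2m_i$, then $(t,t+m_i]\subset(j,j+l]$, and (6) gives $S_{(t,t+m_i]}(\kappa)\le Cm_i/l$. So, for a suitable $C_*$, the frequency $\kappa$ can belong to $\rho_t^{(i)}$ only if $l+1\le C_*m_i/\delta_i$.

The total weight of $e_j(\kappa)$ is therefore at most a constant times
$$\sum_i\min\Big(1,\frac{l+1}{m_i}\Big)\,\mathbf 1\{l+1\le C_*m_i/\delta_i\}\le3 .$$
Indeed, after the first nonzero term we have $m_i\ge l+1$, and the $m_i$ at least double. Together with (13), this proves (14).

For each large $n$, one of the $\ell$ terms in (14) is at most $C/(\ell V_n)$. Use the corresponding $m=m_i$ in (12) and split the sum into three parts. Each is estimated by the Cauchy–Schwarz inequality and (11).

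1. The functions $\rho_t^{(i)}$ contribute at most $C\ell^{-1/2}$, by Lemma 4(a).
2. The functions $\rho_t-\rho_t^{(i)}$, at times with $M^{n-t}x\notin\mathcal E_i$, contribute at most $C\beta$, by Lemma 4(b) and (13).
3. The remaining times number at most $2\beta n$ for large $n$, because $\mathcal E_i$ is closed and $M|_{\mathcal T}$ is uniquely ergodic. They contribute at most $C\sqrt\beta$, by Lemma 4(a) and (13).

Since $\beta$ and $\ell$ are arbitrary, $\phi_n-\phi_s\to0$ for every fixed $\gamma$.

It remains to let $\gamma\to0$. Every $f_t$ is Lipschitz for $|\cdot|_n$, with the Lipschitz constant of $\Psi$. Thus $\phi_n=\mathbb Ef_n(Z_n)+o(1)$. By Lemma 3 and (6), $\mathbb E|Y_s|_n\le C\sqrt\gamma$ with $C$ independent of $\gamma$. The same bound holds for the Gaussian vector that defines $G_{(0,s]}$. Hence $\phi_s=f_0(0)+O(\sqrt\gamma)$, and
$$\mathbb E\,\Psi(\Gamma_n^{-1/2}R_n)-\mathbb E\,\Psi(\Gamma_n^{-1/2}\mathcal G_n)\to0,$$
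where $\mathcal G_n$ is a centred Gaussian of covariance $\frac16\sum_{k=0}^{n-1}A_kA_k^T$.

This covariance differs from $2\Sigma_n$ by $O(\Gamma_n/n)$. The functions $\Psi$ are dense among the continuous functions vanishing at infinity, and Lemma 3 gives tightness and the tail bound. Pass to subsequences along which $\Gamma_n^{-1/2}\Sigma_n^{1/2}$ converges, necessarily to an invertible matrix. Along each of them $(2\Sigma_n)^{-1/2}R_n$ tends to a standard Gaussian. The theorem is proved. ∎

## 5. Fidelity

For the plane wave $\exp(2\pi i\kappa y/\epsilon)$, Proposition 1 identifies the forward and reversed Fidelities at $x$ as
$$\mathcal F_n(\kappa)=\langle e^{2\pi i\kappa F_n}\rangle,\qquad\mathcal F_n^{(R)}(\kappa)=\langle e^{2\pi i\kappa R_n}\rangle .$$
These are local quantities, like the local Fidelity of [5]. By the theorem, uniformly while $\kappa\Sigma_n\kappa^T$ stays bounded,
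$$\mathcal F_n^{(R)}(\kappa)=e^{-4\pi^2\kappa\Sigma_n\kappa^T}+o(1)=\mathcal F_n(\kappa L_n^{-1})^2+o(1).$$
On an anisochronous torus take $\kappa=\kappa_0n_0^{-3/2}$, and let $n_0\to\infty$ with $n/n_0\to t>0$. Then
$$\mathcal F_n^{(R)}(\kappa)\to\exp\Big(-\frac{\pi^2}{9}\,t^3\,\kappa_0B(x)NKN^TB(x)^T\kappa_0^T\Big).$$
The law $\exp(-c\,\epsilon^2n^3)$, stated in [1] for noise, thus holds for round-off when the wavelength of the observable is comparable to the error.

## 6. Conclusions

On almost every regular torus of a map satisfying (NR) and (TR), deterministic round-off and independent uniform noise give the same asymptotic reversibility error. They agree in exponent, in constant and in limit law. Condition (NR) gives a checkable meaning to the computational complexity invoked in [1].

The precision tends to infinity before $n$ does, so we obtain no estimate at a fixed precision and do not reach the saturation time. We assume one rounding per step, rather than one per arithmetic operation. Chaotic orbits are not treated. For the integrator (3) the result applies to almost every point of its regular tori, but we do not estimate the measure they fill.

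## Appendix A. Verification of (NR) and (TR)

Suppose $M^n$ is analytic on a connected domain. If (1) fails on a set of positive measure, then by countability and analyticity a nontrivial rational combination of the components of $x,Mx,\dots,M^nx$ is constant. Orbits meeting an edge point always form a null set.

**The three body integrator.** From (3),
$$2\tau p_k=U^{-1}q_{k+1}-Uq_{k-1},\qquad U^{-1}q_{k+1}-2q_k+Uq_{k-1}=\tau^2f(q_k).$$
Use $(q_{-1},q_0)$ as coordinates. Let $\Omega_l$ be the set where $q_0,\dots,q_{l-1}$ avoid the primaries, with $\Omega_0=\mathbb R^4$. On $\Omega_l$ the map $(q_{-1},q_0)\mapsto(q_{l-1},q_l)$ is an analytic diffeomorphism onto its image. Thus $\Omega_{l+1}$ is obtained from $\Omega_l$ by removing a closed submanifold of codimension two, and every $\Omega_l$ is connected and dense.

Suppose $\sum_{k=0}^n(a_kq_k+b_kp_k)$ is constant, with rational rows $a_k,b_k$, extended by zero to the other $k$. Then $\sum c_kq_k$ is constant, where
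$$c_k=a_k+\frac{b_{k-1}U^{-1}-b_{k+1}U}{2\tau}.$$
Assume some $c_k\ne0$ and let $l$ be the largest such index. Since $q_{-1},q_0$ are coordinates, $l\ge1$.

There is a point of $\Omega_{l-1}$ at which $q_{l-1}$ is a primary. To find it, take $q_{l-2}$ very large and run the recurrence backward. This gives $|q_{l-1-i}|=i|q_{l-2}|+O(1)$, so the earlier positions avoid the primaries. Near this point $q_{-1},\dots,q_{l-1}$ are bounded, whereas $c_lq_l=\tau^2c_lUf(q_{l-1})+O(1)$ is not. This is a contradiction, so all $c_k$ vanish.

The entries of $U$ are algebraic and $\tau=2\pi/n_s$ is transcendental. Hence $a_k=0$ and $b_{k-1}U^{-1}=b_{k+1}U$ for all $k$, which forces $b_k=0$. This proves (NR).

For $p=0$ and $q\to\infty$, $DM$ tends to $\left(\begin{smallmatrix}U&\tau U\\0&U\end{smallmatrix}\right)$. For $n_s\ge5$ no entry of $U$ vanishes, and (TR) follows by analyticity.

**Anharmonic oscillators.** Let $M$ be the time-$\tau$ map of $p^2/2+V(q)$, with $V$ analytic. Consider an annulus of periodic orbits whose frequency $\omega(E)$ is not constant, and write $q(t)=\sum_l\hat q_l(E)e^{il\omega(E)t}$.

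A constant combination $\sum(a_kq_k+b_kp_k)$ gives, for $l\ne0$,
$$\hat q_l(E)\,\big(a(s)+is\,b(s)\big)=0,\qquad s=l\omega(E),$$
where $a(s)=\sum a_ke^{ik\tau s}$ and $b(s)=\sum b_ke^{ik\tau s}$. For some $l\neq0$ the second factor vanishes on an interval of $s$, hence for all real $s$. Since $a$ and $b$ are periodic, both vanish. This proves (NR) for every $\tau>0$.

At a point with $V''\ne0$, the four entries of $DM$ are analytic in $\tau$ and nonzero for small $\tau>0$. So (TR) holds for all $\tau$ outside a discrete set. For these $\tau$, almost every point of the annulus lies on an anisochronous regular torus and obeys the $n^{3/2}$ law.

## Appendix B. Almost every regular torus is admissible

Exhaust the domain of $M$ by compact sets, and let $X$ be the set of points whose whole orbit stays in one given set of the exhaustion. Then $X$ is compact and invariant, and every regular torus lies in some such $X$. By (NR), the resonant points of $X$ form a countable union of closed Lebesgue-null sets $E$.

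For each $E$ take continuous functions $\psi_i\downarrow\mathbf 1_E$. Their Birkhoff averages $\psi_i^*$ decrease and satisfy $\int_X\psi_i^*=\int_X\psi_i\to0$. Hence $\inf_i\psi_i^*=0$ almost everywhere. If $x$ lies on a regular torus, unique ergodicity gives $\psi_i^*(x)\ge\nu(E)$. So for almost every such $x$, all the sets $E$ are $\nu$-null. By (NR) and (TR), we may also assume that $x$ itself is non-resonant and satisfies the row condition. Its torus is then admissible.
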